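\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathsf K}
\newcommand{\RR}{\mathsf R}
\newcommand{\muinf}{\mu_\infty}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Entropic hypocoercivity, uniformly in the number of particles,\\
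for linear Boltzmann equations with sparse collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonian systems in which only some of the particles collide with
a thermal background. The collision operator may be the relaxation operator,
the Fokker--Planck operator, or any linear Boltzmann operator of bounded
frequency whose homogeneous equation relaxes exponentially in entropy. Under a
commutator condition of arbitrary length, we bound the entropy dissipated by
the kinetic equation from below by the entropy dissipated by a diffusion acting
on all the variables. The constants do not depend on the number of particles.
A logarithmic Sobolev or Poincar\'e inequality then gives exponential decay,
with no smallness condition on the anharmonicity and no largeness condition on
the collision frequency. As an application, an infinite anharmonic crystal in
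which an arbitrarily small fraction of the atoms undergo collisions converges
exponentially fast to equilibrium from every tempered configuration.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $I$ be a finite set of particles, with positions $x=(x_i)_{i\in I}$ and
velocities $v=(v_i)_{i\in I}$, where $x_i,v_i\in\R^d$. The particles of a subset
$I_0\subset I$ collide with a background at unit temperature, and the others
move deterministically. The probability density $f_t(x,v)$ of the system solves
\begin{equation}\label{eq}
 \D_tf+v\cdot\D_xf-\D_xV(x)\cdot\D_vf=\sum_{j\in I_0}Q_jf,
 \qquad f|_{t=0}=f_0 .
\end{equation}
Here $Q_j$ is a copy, acting on the variable $v_j$, of the operator
\begin{equation}\label{Q}
 Q=\Gamma(\KK-\Id)+\sigma\,\D_v\cdot(\D_v+v),\qquad \Gamma,\sigma\ge0,
\end{equation}
and $\KK$ is a Markov kernel on $\R^d$, acting on densities, which preserves
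$\muinf(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The potential $V$ is smooth, its
derivatives of order at least two are bounded, and $e^{-V}$ is integrable. The
equilibrium is the probability density $\mm$ proportional to
$e^{-V(x)-|v|^2/2}$. We write
\[
 H(f|g)=\int f\ln\frac fg,\qquad H(f)=H(f|\mm),\qquad
 \norm f_{B^2}^2=\int\frac{f^2}{\mm}.
\]
For one particle, $\sigma=0$ and $\KK g=\muinf\int g$, equation \eqref{eq} is the
linear relaxation Boltzmann equation, for which H\'erau \cite{Her06} proved
exponential decay in $B^2$.

We make three assumptions. The first concerns only the homogeneous equation.

\medskip\noindent
{\bf(H1)} \emph{There is $\gamma>0$ such that
$H(e^{tQ}g|\muinf)\le e^{-\gamma t}H(g|\muinf)$ for all $t\ge0$ and all
probability densities $g$ on $\R^d$.}

\medskip\noindent
This holds for the relaxation operator with $\gamma=\Gamma$, for the
Fokker--Planck operator with $\gamma=2\sigma$, and for the linear Boltzmann
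operator of cutoff Maxwell molecules \cite{BCL15}. The second assumption measures
the second and third derivatives of $V$ in a way that is insensitive to the size
of the system. Put $a_{ij}=\sup_x\norm{\D_{x_i}\D_{x_j}V(x)}$, where
$\norm\cdot$ is the operator norm, and let $\norm\cdot_\HS$ be the
Hilbert--Schmidt norm.

\medskip\noindent
{\bf(H2)} \emph{There is $L\ge1$ such that $\sum_ja_{ij}\le L$ for all $i$, and
$\norm{\Hess V(x)-\Hess V(x')}_\HS\le L|x-x'|$ for all $x,x'$.}

\medskip\noindent
The third says that the collisions reach every particle through at most $\ell$
springs.

\medskip\noindent
{\bf(H3)} \emph{There are $\kappa\in(0,1]$ and sets
$I_0\subset I_1\subset\dots\subset I_\ell=I$ such that each
$j\in I_{k+1}\setminus I_k$ has a parent $\pi(j)\in I_k$ with}
\[
 a_{i\,\pi(j)}=0\quad\text{for all }i\notin I_k\cup\{j\},\qquad
 -\,\xi\cdot\D_{x_j}\D_{x_{\pi(j)}}V(x)\,\xi\ge\kappa|\xi|^2
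 \quad\text{for all }x,\ \xi .
\]
The first half of (H3) is the controllability condition of \cite{CEHR18}, with a
bound on the number of steps. Assumption (H3) is void when $I_0=I$. In general it
is a uniform H\"ormander condition, in which $2\ell+1$ commutators with the
transport field are used to reach all directions.

Let $W_2$ be the quadratic Wasserstein distance on phase space, and let
\[
 \LL=\D_v\cdot(\D_v+v)+\D_x\cdot(\D_x+\D_xV)
\]
be the reversible diffusion operator in \emph{all} the variables. The auxiliary
operator of \cite{Her06} is $\Lambda^2=1-\gamma\LL$. Our main result compares
\eqref{eq} with $\LL$.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. There is a constant $A\ge1$, depending only on $\ell$,
$\kappa$, $L$, $\gamma$, $\Gamma$ and $\sigma$, such that for all probability
densities $f_0$ and $g$ of finite entropy
\begin{equation}\label{main1}
 H(f_0)-H(g)\le A\big(H(f_0)-H(f_1)\big)+A\,W_2^2(f_0,g).
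\end{equation}
In particular, with $s=1/(2A)$,
\begin{equation}\label{main2}
 H(f_0)-H(f_1)\ \ge\ s\,\big(H(f_0)-H(e^{s\LL}f_0)\big).
\end{equation}
\end{thm}

The constant does not depend on the number of particles, and no functional
inequality is assumed for $\mm$. When one is available, it passes to the kinetic
equation.

\begin{cor}\label{decay}
Assume {\rm(H1)--(H3)} and let $0<\alpha\le1$.
\begin{itemize}
\item[\rm(i)] If $\mm$ satisfies the logarithmic Sobolev inequality
$2\alpha H(g)\le\int g\,|\nabla\ln(g/\mm)|^2$, then
\[
 H(f_t)\le2\,e^{-\alpha t/(4A^2)}H(f_0).
\]
\item[\rm(ii)] If $\mm$ satisfies the Poincar\'e inequality
$\alpha\,\mathrm{Var}_\mm(u)\le\int|\nabla u|^2\mm$, then for all $f_0\in B^2$
of unit mass
\[
 \norm{f_t-\mm}_{B^2}^2\le2\,e^{-\alpha t/(4A^2)}\norm{f_0-\mm}_{B^2}^2 .
\]
\end{itemize}
\end{cor}

Entropy is extensive, so (i) can be used in the thermodynamic limit. Consider
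the crystal on $\Z^\nu$ with formal potential
\begin{equation}\label{crystal}
 \sum_iV_1(x_i)+\sum_{\{i,j\}\text{ nearest neighbours}}V_2(x_i-x_j).
\end{equation}
The functions $V_1,V_2$ are smooth with bounded derivatives of order at least
two, $e^{-V_1}$ is integrable, $V_2$ is even, and $\Hess V_2\ge\kappa\,\Id$. Fix
any integer $p\ge2$, and let collisions act only at the sites whose first
coordinate is $0$ or $1$ modulo $p$. These sites have density $2/p$. Take
$\KK g=\muinf\int g$ and $\Gamma+\sigma>0$ in \eqref{Q}. Let $\mm_R$ be the
equilibrium in the box $\Lambda_R=\{1-pR,\dots,pR\}^\nu$ with free boundary
conditions. A configuration $z=(x_i,v_i)_{i\in\Z^\nu}$ is called \emph{tempered}
if $|z_i|$ grows at most polynomially in $|i|$.

\begin{thm}\label{infinite}
Suppose that the measures $\mm_R$ satisfy the logarithmic Sobolev inequality with
a constant independent of $R$. Then they converge to a probability measure
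$\mm_\infty$ on tempered configurations, and there is $\lambda>0$ with the
following property. If the infinite crystal $Z(t)$ starts from a tempered
configuration $z$, and $\varphi$ is a Lipschitz function of finitely many
particles, then
\[
 \Big|\EE\,\varphi(Z(t))-\int\varphi\,d\mm_\infty\Big|
 \le C_{z,\varphi}\,e^{-\lambda t}.
\]
Moreover $\mm_\infty$ is the only invariant probability measure carried by
tempered configurations.
\end{thm}

The hypothesis holds for all couplings $V_2$ as above when $V_1$ is uniformly
convex, by the Bakry--\'Emery criterion \cite{BGL14}. It also holds for weak
couplings when $V_1$ is a bounded perturbation of a uniformly convex function,
such as a double well \cite{OR07}.

The starting point of this work is the observation in \cite{Her06} that
commutators yield a rate of convergence even for an equation that does not
regularize. That paper ends by asking what the relaxation equation has in common
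with the Fokker--Planck equation and with chains of anharmonic oscillators.
Theorem~\ref{main} is one inequality that covers all three.

Much is known when every velocity is subject to collisions. The $L^2$ theory was
developed in \cite{Her06,Vil09,DMS15}. Entropy decay was obtained for diffusions
in \cite{Vil09}, and for the relaxation equation on the torus in \cite{Eva21} and
with nearly quadratic potentials in \cite{Mon21}. Dimension-free entropy
estimates for Hamiltonian flows with velocity refreshment are proved in
\cite{Mon24}, and accelerated rates are studied in \cite{Lu26a,MW26}. For
collisions acting on one particle at a time see \cite{BE22}. All these kinetic
models have $\ell=0$, and we do not try to match their constants.

For $\ell\ge1$ and diffusive baths, convergence of a fixed finite system is the
subject of \cite{EPR99,RT02,CEHR18}. These works allow unequal temperatures, and
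the last two allow unbounded Hessians, but they do not control the rate as the
system grows. The quantitative bounds of \cite{Men20,Lu26b} concern small
perturbations of harmonic chains. Other results for degenerate diffusions are in
\cite{KOZ13,PR26}, and linear systems with one colliding particle are treated in
\cite{LM18}. We know of no earlier rate for $\ell\ge1$ that is uniform in the
number of particles and non-perturbative in the anharmonicity of the springs,
even in $B^2$ and for Fokker--Planck collisions.

The proof uses no derivative of $f$ and no modified functional. It has three
steps. First, we insert extra collisions at fixed times and draw the new
velocities from the conditional laws of $f_t$ itself. This leaves $f_t$
unchanged, and its cost is bounded by the entropy dissipation. Second, we use the
new velocities as controls, which steer two different initial states to exactly
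the same final state. Third, we bound the entropy cost of this change of controls.

Each step has a predecessor. Resampling from the conditional laws of the measure
under study is used by Marton \cite{Mar13} for Gibbs samplers. Generating a
commutator by a large short impulse is classical in control theory \cite{Jur97}.
Steering two trajectories together gives Harnack inequalities for degenerate
diffusions in \cite{GW12}. Doing so by a change of Gaussian velocities is the
one-shot coupling of \cite{BE21,Mon24,BMW26}, and the Hilbert--Schmidt condition
in (H2) also comes from the sampling literature \cite{CG23}. The passage to
infinite volume follows the scheme of \cite{Zeg96}.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminary estimates}

Let $E=(\R^{2d})^I$ be the phase space, with points $z=(x,v)$. Put
$F(z)=(v,-\D_xV(x))$ and $X_0=F\cdot\nabla$. The solution $f_t$ is the law of the
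Markov process associated with \eqref{eq}. We identify densities with measures.

\paragraph{Entropy.}
Relative entropy is convex and jointly lower semicontinuous, does not increase
when the same map or Markov kernel is applied to both arguments, and obeys the
chain rule. For $J\subset I_0$ set
\[
 \Pi_Jf=\Big(\int f\,dv_J\Big)\prod_{j\in J}\muinf(v_j),\qquad
 H_J(f)=H(f|\Pi_Jf),\qquad H_j=H_{\{j\}} .
\]
Thus $H_J(f)$ is the mean entropy, relative to the standard Gaussian, of the
conditional law of $v_J$ given all the other variables. By the chain rule,
$H(f)=H_J(f)+H(\Pi_Jf)$. We also have
\begin{equation}\label{cond}
 H_{I_0}(f)\le\sum_{j\in I_0}H_j(f),\qquad H_j(\KK_jf)\le H_j(f),\qquad
 H_j(e^{tQ_j}f)\le e^{-\gamma t}H_j(f).
\end{equation}
These follow by applying to the conditional laws, respectively, the tensorization
of entropy for product measures, the invariance of $\muinf$ under $\KK$, and
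(H1). Along the solution we write
\[
 \mathcal E(t)=\sum_{j\in I_0}H_j(f_t).
\]

\begin{lem}\label{Hthm}
The function $t\mapsto H(f_t)$ is nonincreasing, and
$H(f_t)+\gamma\int_0^t\mathcal E(s)\,ds\le H(f_0)$.
\end{lem}

\begin{proof}
Let $b=|I_0|$ and $T_\eps=e^{-\eps X_0}\,b^{-1}\sum_{j\in I_0}e^{b\eps Q_j}$. The
transport preserves $H$, and $e^{tQ_j}$ does not change $\Pi_{\{j\}}f$. Convexity
and \eqref{cond} give
\[
 H(T_\eps f)\le H(f)-\frac{1-e^{-\gamma b\eps}}{b}\sum_{j\in I_0}H_j(f).
\]
When $\Gamma=0$, the semigroup of \eqref{eq} preserves the Schwartz space, since
the noise is additive and all derivatives of the drift are bounded. This space is
therefore a core in $L^1$, and it remains one after the bounded jump part is
added. By Chernoff's product formula \cite[Section III.5]{EN00},
$T_\eps^{\lfloor s/\eps\rfloor}f_0\to f_s$ in $L^1$ for each $s$. Sum the last
inequality along the iterates and let $\eps\to0$. Lower semicontinuity and
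Fatou's lemma give the second claim. The first follows by the semigroup property.
\end{proof}

We shall use the standard estimate
\begin{equation}\label{kuwada}
 W_2^2(f,e^{s\LL}f)\le s\,\big(H(f)-H(e^{s\LL}f)\big)\qquad\text{if }H(f)<\infty .
\end{equation}
Indeed, the squared $W_2$ speed of $s\mapsto e^{s\LL}f$ is at most
$-\frac{d}{ds}H(e^{s\LL}f)$, see \cite{OV00} or \cite[Chapter 11]{AGS08}, and one
applies the Cauchy--Schwarz inequality. If $f$ has no second moment, truncate it
and use the lower semicontinuity of $W_2$ and $H$.

\paragraph{Weighted norms.}
In a large system some particles collide many times in a unit of time. We absorb
these collisions into weights. A vector $w\in(0,\infty)^I$ is \emph{admissible} if
\[
 \sum_ja_{ij}w_j\le2Lw_i\qquad\text{for all }i .
\]
The constant weight $1$ is admissible. In each Euclidean space used below, every
coordinate is attached to a particle. We put $|u|_w^2=\sum_iw_i|u_i|^2$, where
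$u_i$ collects the coordinates attached to $i$. For a linear map $M$, let $\tn M$
be the supremum over admissible $w$ of its operator norm for $|\cdot|_w$. This
norm is submultiplicative and dominates $\norm M$. Since $(a_{ij})$ is symmetric,
\[
 \sum_iw_i\Big(\sum_ja_{ij}|u_j|\Big)^2\le L\sum_{i,j}w_ia_{ij}|u_j|^2
 \le2L^2|u|_w^2,
\]
and hence $\tn{DF}\le2L$. We write $O(\tau^k)$ for a linear map $M$ with
$\tn M\le C\tau^k$, where $C$ depends \emph{only on $L$ and $\kappa$}.

A smooth map $G$ is \emph{tame} with constant $C$ if, for all $u$ and $u'$,
\[
 \tn{DG(u)}\le C,\qquad \norm{DG(u)-DG(u')}_\HS\le C|u-u'| .
\]
A \emph{tame diffeomorphism} is a tame bijection with tame inverse. Recall that
$\norm{M_1M_2M_3}_\HS\le\norm{M_1}\,\norm{M_2}_\HS\norm{M_3}$ and
$M_1^{-1}-M_2^{-1}=M_1^{-1}(M_2-M_1)M_2^{-1}$. It follows that sums, pairs and
compositions of tame maps are tame. It also follows that a tame bijection $G$
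with $\tn{(DG)^{-1}}\le C$ is a tame diffeomorphism. In each case the new constant
depends only on the given ones.

\paragraph{Commutators.}
Put $I_{-1}=\emptyset$ and $r=2\ell+1$. Define coordinate subspaces
$E_0\subset E_1\subset\dots\subset E_r=E$ as follows:
\[
 E_{2k}\text{ has the coordinates }(x_{I_{k-1}},v_{I_k}),\qquad
 E_{2k+1}\text{ has the coordinates }(x_{I_k},v_{I_k}).
\]
So $E_0$ consists of the velocities on which the collisions act. Let $P_m$ be the
orthogonal projection on $E_m$, let $P_m^\perp=\Id-P_m$, and let
$N_m=E_{m+1}\cap E_m^\perp$. We define an injection $S_m:N_m\to E_m$.

If $m=2k$, the coordinates of $N_m$ are the $x_j$ with $j\in I_k\setminus I_{k-1}$,
and $S_m$ moves the entry $x_j$ to the slot $v_j$. If $m=2k+1$, they are the $v_j$
with $j\in I_{k+1}\setminus I_k$, and $S_m$ moves the entry $v_j$ to the slot
$x_{\pi(j)}$. By (H3), $\pi$ is injective on $I_{k+1}\setminus I_k$ and
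$a_{j\,\pi(j)}\ge\kappa$. The ratio $w_j/w_{\pi(j)}$ of an admissible weight thus
lies between $\kappa/(2L)$ and $2L/\kappa$. Consequently $S_m$, and its inverse on
its range, are $O(1)$.

Since $DF(z)(\delta x,\delta v)=(\delta v,-\Hess V(x)\,\delta x)$, assumption (H3)
shows that $M_m(z)=P_m^\perp DF(z)S_m$ maps $N_m$ into itself and is block
diagonal. Its blocks are $\Id$ for even $m$, and $-\D_{x_j}\D_{x_{\pi(j)}}V$ for
odd $m$. Therefore
\begin{equation}\label{bracket}
 \langle M_m(z)u,u\rangle_w\ge\kappa|u|_w^2
 \qquad\text{for all }u\in N_m\text{ and all admissible }w.
\end{equation}
In terms of vector fields, $[S_mu\cdot\nabla,X_0]=M_mu\cdot\nabla$ modulo
derivatives along $E_m$.

\paragraph{Flights.}
Let $0<\tau\le1$. Let $R(s,s')$, $0\le s'\le s\le\tau$, be a measurable family of
diagonal matrices with entries in $[0,1]$, equal to the identity on $E_0^\perp$.
Let $e:[0,\tau]\to E$ be bounded and measurable. The equation
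\begin{equation}\label{flight}
 z(s)=z+\int_0^sR(s,s')F(z(s'))\,ds'+e(s)
\end{equation}
has a unique bounded solution, which is smooth in $z$. We call
$\phi:z\mapsto z(\tau)$ a \emph{flight of duration $\tau$}. The data $R$ and $e$
will record the collisions.

\begin{lem}\label{flightlem}
A flight is tame with a constant depending only on $L$. It satisfies
\[
 D\phi=\Id+O(\tau),\qquad P_m^\perp D\phi\,S_m=\tau\overline M_m+O(\tau^2)
 \quad(0\le m<r),
\]
where $\overline M_m$ maps $N_m$ into itself and obeys \eqref{bracket}. Tameness
also holds if the first term $z$ in \eqref{flight} is replaced by $R(s,0)z$.
\end{lem}

\begin{proof}
The derivative $J(s)$ of $z(s)$ with respect to $z$ solves
\[
 J(s)=\Id+\int_0^sR(s,s')DF(z(s'))J(s')\,ds' .
\]
As $\tn R\le1$, Gronwall's lemma gives $\tn{J(s)}\le e^{2L}$, and then
$J(s)=\Id+O(s)$. We have $P_m^\perp R=P_m^\perp$ and $P_m^\perp S_m=0$, so the
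second expansion holds with $\overline M_m=\tau^{-1}\int_0^\tau M_m(z(s))\,ds$.
If $J'$ corresponds to another initial point $z'$, then (H2) gives
\[
 \norm{J(s)-J'(s)}_\HS\le\int_0^s\Big(2L\norm{J(s')-J'(s')}_\HS
 +Le^{4L}|z-z'|\Big)ds' .
\]
Gronwall's lemma completes the proof of tameness. The two Gronwall arguments are
unchanged when $\Id$ is replaced by $R(s,0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypocoercivity in relative entropy}

The quantity $\mathcal E$ measures disequilibrium only in the velocities of the
colliding particles. The next proposition shows that its time integral controls
the whole entropy, up to a term that involves only the Wasserstein distance.

\begin{prop}\label{key}
There is $C$, depending only on $\ell,\kappa,L,\Gamma,\sigma$, such that for all
probability densities $f_0$ and $g$ of finite entropy
\[
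 H(f_1)\le H(g)+C\,W_2^2(f_0,g)+C\int_0^1\mathcal E(s)\,ds .
\]
\end{prop}

\noindent\emph{Proof.}
Let $\tau_1,\dots,\tau_{n-1}>0$ have sum at most $1/2$. They will be fixed in
Lemma~\ref{control}. Choose $t\in(0,1/2)$ and set $t_1=t$,
$t_{k+1}=t_k+\tau_k$ and $T=t_n<1$. Let $(z,z')$ be a random pair whose law
$\varpi$ is a coupling of $f_0$ and $g$. We may assume that $\EE|z-z'|^2<\infty$.

\medskip\noindent\emph{Step 1: two processes.}
Give each $j\in I_0$ a Poisson clock of rate $\Gamma$ and a Brownian motion $B_j$,
all independent of each other and of $(z,z')$. We consider processes on $[0,T]$
which follow
\begin{equation}\label{sde}
 dx_i=v_i\,ds,\qquad
 dv_i=-\D_{x_i}V(x)\,ds
 +\mathbf 1_{i\in I_0}\big(-\sigma v_i\,ds+\sqrt{2\sigma}\,dB_i\big),
\end{equation}
except at two kinds of instants. When the clock $j$ rings, $v_j$ is replaced by a
new value $\xi\in\R^d$. At time $t_k$, the whole vector $v_{I_0}$ is replaced by a
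new value $c_k\in E_0$. We call these new values \emph{marks}.

In the \emph{reference process} the marks are independent standard Gaussian
vectors. This process preserves $\mm$.

The \emph{resampled process} starts from $z$, and its marks depend on the current
state. At a ring of the clock $j$ at time $s$, the mark is drawn from the
conditional law of $v_j$ given the other variables, under the density $\KK_jf_s$.
At time $t_k$, it is drawn from the conditional law of $v_{I_0}$ given the other
variables, under $f_{t_k}$. We choose jointly measurable versions of these laws.

We claim that the resampled process has law $f_s$ at every time $s$. Let
$\widetilde\KK_{j,s}$ be its transition kernel at a ring of $j$, and let $U_s$ be
the semigroup of \eqref{sde}, acting on measures, multiplied by
$e^{-\Gamma|I_0|s}$. Starting from $s_0\in\{0,t_1,\dots,t_{n-1}\}$ and until the
next fixed time, its law $\tilde f_s$ solves
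\[
 \tilde f_s=U_{s-s_0}\tilde f_{s_0}+\Gamma\sum_{j\in I_0}\int_{s_0}^s
 U_{s-s'}\widetilde\KK_{j,s'}\tilde f_{s'}\,ds' .
\]
The densities $f_s$ and $\KK_jf_s$ have the same integral in $v_j$, so
$\widetilde\KK_{j,s}f_s=\KK_jf_s$. By Duhamel's formula for \eqref{eq}, $f_s$
therefore solves the same equation. Its solution is unique, by Gronwall's lemma in
total variation. Finally, the resampling at time $t_k$ preserves $f_{t_k}$. This
proves the claim.

\medskip\noindent\emph{Step 2: the cost of the marks.}
Consider the joint law of $(z,z')$, the clocks, the Brownian motions and the marks
of the resampled process. We compute its entropy relative to the same law with
independent Gaussian marks. Condition on everything except the marks, and apply
the chain rule to the marks in chronological order. Each mark contributes the
entropy of the law from which it is drawn. The state just before time $s$ has law
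$f_s$ and is predictable. By the compensation formula for Poisson processes, the
total is
\[
 \mathcal D(t)=\Gamma\sum_{j\in I_0}\int_0^TH_j(\KK_jf_s)\,ds
 +\sum_{k=1}^nH_{I_0}(f_{t_k}).
\]
Each $t_k$ is a fixed translate of $t$. Hence \eqref{cond} gives
\begin{equation}\label{average}
 2\int_0^{1/2}\mathcal D(t)\,dt\le(\Gamma+2n)\int_0^1\mathcal E(s)\,ds .
\end{equation}
The right side is finite by Lemma~\ref{Hthm}. We take $t$ such that
$\mathcal D(t)<\infty$.

\medskip\noindent\emph{Step 3: the marks $c_k$ as controls.}
A change in $c_k$ alone would be erased by the next collision. To avoid this, we
measure all the noise in $(t_k,t_{k+1})$ relative to $c_k$. Put $t_0=0$ and
$c_0=0$. For a ring of $j$ in $(t_k,t_{k+1})$ with mark $\xi$, and for $s$ in that
interval, set
\[
 \eta=\xi-c_{k,j},\qquad
 \beta_j(s)=\sqrt{2\sigma}\,\big(B_j(s)-B_j(t_k)\big)-\sigma(s-t_k)c_{k,j}.
\]
Let $\theta$ denote the clocks together with all the $\eta$ and $\beta_j$, and let
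$c=(c_1,\dots,c_n)\in E_0^n$. Write $\RR$ for the law of $(\theta,c)$ in the
reference process, and $\PP$ for the law of $(z,z',\theta,c)$ in the resampled
process. By Step 2,
\begin{equation}\label{cost}
 H(\PP\,|\,\varpi\otimes\RR)\le\mathcal D(t).
\end{equation}

Under $\RR$, given the clocks and $c$, each $\eta$ is Gaussian with mean
$-c_{k,j}$ and unit covariance. If $\sigma>0$, then $\beta_j/\sqrt{2\sigma}$ is a
Brownian motion with drift $-\sqrt{\sigma/2}\,c_{k,j}$. By Bayes' formula, the
conditional law $G_\theta$ of $c$ given $\theta$ is Gaussian, with a diagonal
inverse covariance $\Omega$. The entry of $\Omega$ for $c_{k,j}$ is
$1+n_{k,j}+\sigma\tau_k/2$, where $n_{k,j}$ counts the rings of $j$ in
$(t_k,t_{k+1})$. For $k=n$ it is $1$.

Let $\omega_j$ be $1+\sigma$ plus the number of rings of $j$ in $[0,T]$, with no
rings when $j\notin I_0$. With $a=(a_{ij})$, define
\[
 w=\sum_{k\ge0}(2L)^{-k}a^k\omega .
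\]
The series converges by (H2), and $aw=2L(w-\omega)$, so $w$ is admissible. Under
$\PP$ the clocks are Poisson and independent of $(z,z')$, and
$\EE w_i\le2(1+\sigma+\Gamma)$. Since $w\ge\omega$, we obtain
\begin{equation}\label{weight}
 w\ge1,\qquad h\cdot\Omega h\le|h|_w^2\quad(h\in E_0^n),\qquad
 \EE|z-z'|_w^2\le2(1+\sigma+\Gamma)\,\EE|z-z'|^2 .
\end{equation}

We now express the final state in terms of $(z,\theta,c)$. On $(t_k,t_{k+1})$, the
variable $y=v_j-c_{k,j}$, $j\in I_0$, obeys
$dy=(-\D_{x_j}V-\sigma y)\,ds+d\beta_j$ and is reset to $\eta$ at each ring of $j$.
For $k\ge1$ it starts from $0$. Variation of constants then gives an equation of
the form \eqref{flight}. The entries of $R(s,s')$ for $v_j$ equal
$e^{-\sigma(s-s')}$ if the clock $j$ does not ring in $(s',s]$, and $0$ otherwise.
Both $R$ and $e$ depend only on $\theta$. So the motion on this interval is a
flight $\phi_k$ of duration $\tau_k$, determined by $\theta$. In the same way, the
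motion on $[0,t_1)$ is a map $\phi_0$ determined by $\theta$, and $\phi_0$ is tame
by the last sentence of Lemma~\ref{flightlem}.

Given flights $\phi_1,\dots,\phi_{n-1}$, define $\Psi(z,c)=z^{n}$ by
\begin{equation}\label{Psi}
 z^{1}=c_1+P_0^\perp z,\qquad z^{k+1}=c_{k+1}+P_0^\perp\phi_k(z^{k}).
\end{equation}
For both processes, the state at time $T$ is
\[
 \Phi(z,\theta,c)=\Psi(\phi_0(z),c).
\]
The following deterministic lemma is where (H3) enters. It is proved at the end of
this section.

\begin{lem}\label{control}
There are an integer $n$, durations $\tau_1,\dots,\tau_{n-1}$ of sum at most
$1/2$, and a constant $C$, all depending only on $\ell,\kappa,L$, with the
following property. For any flights of these durations and any $z,z'\in E$, there
is a smooth diffeomorphism $\Theta$ of $E_0^n$ such that, for all $c$ and all
admissible $w$,
\begin{gather*}
 \Psi(z',\Theta(c))=\Psi(z,c),\qquad \norm{D\Theta(c)^{\pm1}}\le C,\\
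 |\Theta(c)-c|_w\le C|z-z'|_w,\qquad \norm{D\Theta(c)-\Id}_\HS\le C|z-z'| .
\end{gather*}
The map $\Theta$ depends measurably on $z$, $z'$ and the flights.
\end{lem}

We also need to know how such a map changes the entropy of an arbitrary measure.

\begin{lem}\label{gauss}
Let $G$ be a Gaussian measure on a Euclidean space, with inverse covariance
$\Omega$. Let $\Theta(c)=c+h(c)$ be a smooth diffeomorphism such that, everywhere,
\[
 \norm{D\Theta^{\pm1}}\le C_0,\qquad h\cdot\Omega h+\norm{Dh}_\HS^2\le b .
\]
Then every probability measure $\varrho$ satisfies
$H(\Theta_\#\varrho|G)\le C\big(H(\varrho|G)+b\big)$, where $C$ depends only on
$C_0$.
\end{lem}

\begin{proof}
We may assume that $C_0\ge2$ and $H(\varrho|G)<\infty$. Then $\varrho$ has a second
moment. We first check that
\begin{equation}\label{det}
 \big|\ln|\det(\Id+M)|-\tr M\big|\le C\norm M_\HS^2
 \qquad\text{if }\norm{(\Id+M)^{\pm1}}\le C_0 .
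\end{equation}
The symmetric matrix $\Sigma=(\Id+M)^T(\Id+M)-\Id$ has eigenvalues at least
$C_0^{-2}-1$, so $|\ln\det(\Id+\Sigma)-\tr\Sigma|\le C\norm\Sigma_\HS^2$. Moreover
$\tr\Sigma=2\tr M+\norm M_\HS^2$ and $\norm\Sigma_\HS\le(C_0+1)\norm M_\HS$. This
gives \eqref{det}.

Put $\lambda_0=1/(2C_0+2)$ and $\Theta_\lambda(c)=c+\lambda h(c)$. Since
$\norm{\lambda_0Dh}\le1/2$, the map $\Theta_\lambda$ is a diffeomorphism with
$\norm{D\Theta_\lambda^{\pm1}}\le C_0$ both for $\lambda=1$ and for
$\lambda=-\lambda_0$. Let $\bar c$ be the mean of $G$, and put
\[
 \Delta=\int\big(h(c)\cdot\Omega(c-\bar c)-\tr Dh(c)\big)\,d\varrho(c).
\]
The change of variables formula and \eqref{det} give, for these two values of
$\lambda$,
\[
 \big|H((\Theta_\lambda)_\#\varrho|G)-H(\varrho|G)-\lambda\Delta\big|\le Cb .
\]
Relative entropy is nonnegative, so the case $\lambda=-\lambda_0$ yields
$\lambda_0\Delta\le H(\varrho|G)+Cb$. Insert this in the case $\lambda=1$.
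\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Take the durations of Lemma~\ref{control}. For each $(z,z',\theta)$, let $\Theta$
be the map that it provides for the points $\phi_0(z)$ and $\phi_0(z')$, and set
$c'=\Theta(c)$. Then
\begin{equation}\label{same}
 \Phi(z',\theta,c')=\Phi(z,\theta,c).
\end{equation}
Let $\PP'$ be the law of $(z,z',\theta,c')$. It has the same marginal in
$(z,z',\theta)$ as $\PP$. Apply Lemma~\ref{gauss} to $G_\theta$ and to the
conditional law of $c$ given $(z,z',\theta)$ under $\PP$. By \eqref{weight} and the
tameness of $\phi_0$, we may take $b=C|z-z'|_w^2$. The chain rule, \eqref{cost} and
\eqref{weight} then give
\[
 H(\PP'\,|\,\varpi\otimes\RR)\le C\,\mathcal D(t)+C\,\EE|z-z'|^2 .
\]
Let $\PP''$ be the law of $(z',\theta,c')$. By \eqref{same} and Step 1, the map
$\Phi$ sends $\PP''$ to $f_T$ and sends $\mm\otimes\RR$ to $\mm$. The first
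marginal of $\PP''$ is $g$. Hence
\begin{align*}
 H(f_1)\le H(f_T)&\le H(\PP''\,|\,\mm\otimes\RR)
 =H(g)+H(\PP''\,|\,g\otimes\RR)\\
 &\le H(g)+H(\PP'\,|\,\varpi\otimes\RR)
 \le H(g)+C\,\mathcal D(t)+C\,\EE|z-z'|^2 .
\end{align*}
Average in $t$ using \eqref{average}, and take the infimum over $\varpi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{control}]
We prove the following statement by induction on $m=0,\dots,r$. It says that the
$E_m$ component can be set to any value in a short time, and that the value chosen
has little effect on the other components.

\medskip\noindent
$(\mathcal P_m)$ \emph{For each $\eps\in(0,1]$ there are durations
$\tau_1,\dots,\tau_{n-1}$ of sum at most $\eps$, with $n=2^m$, and a constant $C$,
depending only on $m,\eps,\kappa,L$, such that the following holds. For any flights
of these durations there is a tame diffeomorphism, with constant $C$,
\[
 E\times E_m\times Y\to E\times E_0^n,\qquad
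 (z,u,y)\mapsto\big(z,\mathsf c(z,u,y)\big),
\]
where the auxiliary space $Y$ does not depend on the flights, such that
\begin{equation}\label{normal}
 \Psi\big(z,\mathsf c(z,u,y)\big)=u+P_m^\perp z+\rho(z,u,y),
\end{equation}
with $\rho\in E_m^\perp$, $\tn{D_z\rho}\le\eps$ and $\tn{D_u\rho}\le\eps$.}

\medskip
For $m=0$ take $n=1$, $Y=\{0\}$, $\mathsf c=u$ and $\rho=0$.

Assume $(\mathcal P_m)$ with $m<r$, and let $\tau>0$ be small. Use the durations
given by $(\mathcal P_m)$ for the tolerance $\tau^2$, then one flight $\phi$ of
duration $\tau$, and then the same list of durations again. The total duration is
at most $\tau+2\tau^2$. Let $\mathsf c_1,\mathsf c_2$ be the parametrizations for
the two halves, and let $G_1,G_2$ be the corresponding right sides of
\eqref{normal}. The map
\[
 (z,u_1,y_1,u_2,y_2)\mapsto
 \Big(z,\ \mathsf c_1(z,u_1,y_1),\
 \mathsf c_2\big(\phi(G_1(z,u_1,y_1)),u_2,y_2\big)\Big)
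\]
is a tame diffeomorphism. Indeed, its inverse recovers first $(u_1,y_1)$, then the
intermediate state, and then $(u_2,y_2)$, each by a tame map. In these variables
the final state is
\[
 Z=G_2\big(\phi(G_1(z,u_1,y_1)),u_2,y_2\big),\qquad\text{and}\qquad P_mZ=u_2 .
\]

Make the tame linear change of variables
\[
 u_1=\tau^{-1}S_m\zeta+y_3,\qquad \zeta\in N_m,\quad
 y_3\in E_m\cap(S_mN_m)^\perp,
\]
and put $y=(y_1,y_2,y_3)$. By \eqref{normal}, $D_zG_i=P_m^\perp+O(\tau^2)$ for
$i=1,2$, and $D_\zeta G_1=\tau^{-1}S_m+O(\tau)$. Lemma~\ref{flightlem} now gives
\begin{equation}\label{derivs}
\begin{aligned}
 D_\zeta Z&=\big(P_m^\perp+O(\tau^2)\big)\,D\phi\,\big(\tau^{-1}S_m+O(\tau)\big)
 =\overline M_m+O(\tau),\\
 D_zZ&=P_m^\perp+O(\tau),\qquad\quad P_m^\perp D_{u_2}Z=O(\tau^2).
\end{aligned}
\end{equation}
The constants in \eqref{derivs} depend only on $L$ and $\kappa$. In particular they
do not involve the tame constant in $(\mathcal P_m)$, so we are free to choose
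$\tau$ now.

Let $q$ be the $N_m$ component of $Z$. If $\tau$ is small in terms of $L$ and
$\kappa$, then \eqref{bracket} and \eqref{derivs} give
\[
 \langle(D_\zeta q)\,h,h\rangle_w\ge\frac\kappa2|h|_w^2
 \qquad\text{for all }h\in N_m\text{ and all admissible }w.
\]
With $w=1$, this shows that $\zeta\mapsto q$ is strongly monotone, and hence is a
diffeomorphism of $N_m$ for fixed $(z,u_2,y)$. With general $w$, it gives
$\tn{(D_\zeta q)^{-1}}\le2/\kappa$. Since $q$ is tame, the map
$(z,\zeta,u_2,y)\mapsto(z,q,u_2,y)$ is a tame diffeomorphism. By \eqref{derivs},
the derivatives of $\zeta$ with respect to the new variables $z$, $q$, $u_2$ are
$O(1)$.

Set $u=u_2+q\in E_{m+1}$. Then
\[
 Z=u+P_{m+1}^\perp z+\rho,\qquad \rho=P_{m+1}^\perp(Z-z).
\]
We have $P_{m+1}^\perp\overline M_m=0$ and $P_{m+1}^\perp(P_m^\perp-\Id)=0$. So by
\eqref{derivs} the derivatives of $\rho$ in $(z,\zeta,u_2)$ are $O(\tau)$. By the
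chain rule, so are its derivatives in $(z,u)$ at fixed $y$. Taking $\tau$ small in
terms of $\eps,\kappa,L$ proves $(\mathcal P_{m+1})$.

Finally, apply $(\mathcal P_r)$ with $\eps=1/2$. Since $E_r=E$, identity
\eqref{normal} reads $\Psi(z,\mathsf c(z,u,y))=u$. Define
\[
 \Theta_{z,z'}(c)=\mathsf c(z',u,y),\qquad
 \text{where $(u,y)$ is determined by }c=\mathsf c(z,u,y).
\]
Then $\Psi(z',\Theta_{z,z'}(c))=\Psi(z,c)$, and $(z,z',c)\mapsto\Theta_{z,z'}(c)$
is tame. The inverse of $\Theta_{z,z'}$ is $\Theta_{z',z}$, which gives the bound
on $D\Theta^{\pm1}$. The map $\Theta_{z,z}$ is the identity, so the two
inequalities that define tameness give the two remaining bounds. The construction
uses only compositions and inverses of maps that depend measurably on the flights,
so $\Theta$ is measurable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems and remarks}

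\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{Hthm}, $\gamma\int_0^1\mathcal E\le H(f_0)-H(f_1)$.
Proposition~\ref{key} therefore gives
\[
 H(f_0)-H(g)\le(1+C/\gamma)\big(H(f_0)-H(f_1)\big)+C\,W_2^2(f_0,g),
\]
which is \eqref{main1}. Now take $g=e^{s\LL}f_0$ with $s=1/(2A)$. By
\eqref{kuwada}, the last term of \eqref{main1} is at most
$\frac12(H(f_0)-H(g))$. Moving it to the left side gives \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
Keep $s=1/(2A)$, and note that $1-e^{-2\alpha s}\ge\alpha s$.

In case (i) we have $H(e^{s\LL}f_0)\le e^{-2\alpha s}H(f_0)$, see \cite{BGL14}. So
\eqref{main2} gives $H(f_1)\le(1-\alpha s^2)H(f_0)$. Iteration and the monotonicity
of $H$ yield $H(f_t)\le e^{-\alpha s^2(t-1)}H(f_0)$, and $e^{\alpha s^2}\le2$.

In case (ii), let $u$ be bounded with $\int u\mm=0$, and apply \eqref{main2} to
$(1+\eps u)\mm$. Both semigroups preserve positivity and $\mm$, so they do not
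increase $\sup|f/\mm-1|$. For bounded $u$ of mean zero we have
$\eps^{-2}H((1+\eps u)\mm)\to\frac12\norm{u\mm}_{B^2}^2$ as $\eps\to0$. By
linearity and density we obtain, for all $f_0\in B^2$ of unit mass,
\[
 \norm{f_0-\mm}_{B^2}^2-\norm{f_1-\mm}_{B^2}^2
 \ge s\Big(\norm{f_0-\mm}_{B^2}^2-\norm{e^{s\LL}f_0-\mm}_{B^2}^2\Big).
\]
By the Poincar\'e inequality the right side is at least
$\alpha s^2\norm{f_0-\mm}_{B^2}^2$. We conclude by iteration as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
\emph{Finite boxes.} The two terms of $Q$ commute, so (H1) holds with
$\gamma=\Gamma+2\sigma$. The potential \eqref{crystal} restricted to $\Lambda_R$
satisfies (H2) with $L$ independent of $R$. It satisfies (H3) with $\ell=p-2$. To
see this, let $I_k$ be the set of sites of $\Lambda_R$ whose first coordinate is
one of $0,1,\dots,k+1$ modulo $p$, and let $\pi(j)=j-(1,0,\dots,0)$. Thus
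Corollary~\ref{decay}(i) holds with $\alpha$ and $A$ independent of $R$. Put
$\lambda=\alpha/(16A^2)$.

\medskip\noindent\emph{The infinite dynamics.}
Let $|i|$ be the maximum norm on $\Z^\nu$, and put
$[z]_k=\sum_ie^{-k|i|}|z_i|$ for $k=1,2$. The vector field $F$ of the infinite
crystal is Lipschitz for both norms. As in Step 3 above, with $c=0$, the dynamics
is given by
\[
 Z(t)=R(t,0)z+\int_0^tR(t,s)F(Z(s))\,ds+e(t).
\]
The diagonal matrices $R(t,s)$ and the noise $e$ depend only on the clocks, the
Gaussian marks and the Brownian motions. Given the clocks, each coordinate of
$e(t)$ is a centered Gaussian variable of variance at most one. Also
$\EE\sup_{s\le t}|e_i(s)|$ is bounded uniformly in $i$. Picard iteration gives a
unique solution with $[Z(t)]_1$ locally bounded, and
$\EE[Z(t)]_1\le Ce^{Ct}(1+[z]_1)$.

\medskip\noindent\emph{Comparison with a box.}
Let $Z^R$ be the process in $\Lambda_R$, driven by the same noise and extended by
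zero. We start it from the restriction of $z$ plus $e^{-R}$ times an independent
standard Gaussian vector. Inside $\Lambda_R$ the two vector fields differ only at
boundary sites, where $|i|\ge R$. Evaluated at $Z$, this difference has
$[\,\cdot\,]_2$ norm at most $Ce^{-R}(1+[Z]_1)$. The same bound holds for the part
of $Z$ outside $\Lambda_R$. Gronwall's lemma gives
\[
 \EE[Z(t)-Z^R(t)]_2\le C(1+[z]_1)\,e^{C_1t-R},
\]
with $C$ and $C_1$ independent of $z$, $t$ and $R$.

The logarithm of the normalizing constant of $\mm_R$ is at most $C|\Lambda_R|$,
because $V_2$ is bounded below and $e^{-V_1}$ is integrable. The energy grows at
most quadratically. So the entropy of $Z^R(0)$ relative to $\mm_R$ is at most
$CR|\Lambda_R|+C\sum_{i\in\Lambda_R}|z_i|^2$. For tempered $z$ this is bounded by a
polynomial in $R$.

Let $W_1$ be the Wasserstein distance of order one for the norm $[\,\cdot\,]_2$.
The logarithmic Sobolev inequality implies
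$W_2^2(f,\mm_R)\le2H(f|\mm_R)/\alpha$, see \cite{OV00}. Since
$[\,\cdot\,]_2\le C|\cdot|$, Corollary~\ref{decay}(i) yields
\begin{equation}\label{box}
 W_1\big(\mathrm{law}\,Z(t),\mm_R\big)
 \le C_z\big(e^{C_1t-R}+R^{N_z}e^{-2\lambda t}\big)
 \qquad(t\ge0,\ R\ge1).
\end{equation}

\noindent\emph{Conclusion.}
Take $z=0$ and $t=R/(C_1+1)$, and use \eqref{box} for $R$ and $R+1$. This gives
$W_1(\mm_R,\mm_{R+1})\le Ce^{-\lambda R/(C_1+1)}$. The distance $W_1$ is complete,
so $\mm_R$ converges at this rate to a measure $\mm_\infty$ with a first moment. For
tempered $z$ and $t>0$, take $R=\lceil(C_1+1)t\rceil$ in \eqref{box}. We obtain
\[
 W_1\big(\mathrm{law}\,Z(t),\mm_\infty\big)\le C_ze^{-\lambda t},
\]
which contains the stated estimate.

For fixed noise, $Z(t)$ is a Lipschitz function of $z$ with a deterministic
constant. The transition semigroup is therefore continuous for $W_1$, and its limit
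$\mm_\infty$ is invariant. The dynamics started from $z=0$ is invariant in law under
translations by $p\Z\times\Z^{\nu-1}$, and hence so is $\mm_\infty$. Thus
$\sup_i\int|z_i|\,d\mm_\infty<\infty$, and $\mm_\infty$ is carried by tempered
configurations by the Borel--Cantelli lemma. Finally, take any invariant
probability measure carried by tempered configurations. Integrate the convergence
against it, for bounded $\varphi$. Dominated convergence shows that it equals
$\mm_\infty$.
\end{proof}

Three remarks describe the scope of these results.

\begin{rem}
The rate in Corollary~\ref{decay} cannot be better than linear in $\alpha$. Take one
particle with $V=\alpha|x|^2/2$ and the relaxation operator. The mean position
solves $\ddot m+\Gamma\dot m+\alpha m=0$, whose slow rate is equivalent to
$\alpha/\Gamma$ as $\alpha\to0$.

Assumption (H3) cannot be replaced by a bound on the distance to $I_0$. Consider a
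homogeneous pinned harmonic ring of $2pN$ particles, with $p\ge2$ and collisions at
the multiples of $p$. The normal mode $j\mapsto\sin(\pi j/p)$ vanishes on $I_0$, so
its energy is conserved. This is why Theorem~\ref{infinite} uses two adjacent layers.

The bound on the Hessian cannot simply be dropped either, since strongly pinned
chains can fail to have a spectral gap \cite{HM09}. The constant $A$ can be computed
from the proof. It grows very quickly with $\ell$, and we have not tried to optimize
it. Unbounded collision frequencies and nonlinear collision operators are not treated
here.
\end{rem}

\begin{rem}
The method also gives a bound out of equilibrium. Let
$Q_jf=\gamma\big(\mu_j(v_j)\int f\,dv_j-f\big)$, where the $\mu_j$ are probability
densities, for instance Maxwellians at arbitrary temperatures. Suppose that
$\delta=\sum_{j\in I_0}H(\mu_j|\muinf)$ is finite. By convexity,
\[
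 H_j(e^{tQ_j}f)\le e^{-\gamma t}H_j(f)+\gamma t\,H(\mu_j|\muinf).
\]
So the inequality of Lemma~\ref{Hthm} holds with $\gamma t\delta$ added on the
right. In the proof of Proposition~\ref{key}, the first term of $\mathcal D(t)$
becomes $\gamma T\delta$, and $H(f_1)\le H(f_T)+\gamma\delta$. Nothing else changes,
so \eqref{main1} holds with $C\delta$ added on the right. Under the logarithmic
Sobolev inequality, the proof of Corollary~\ref{decay} then gives
\[
 H(f_t)\le2e^{-\alpha t/(4A^2)}H(f_0)+C\delta/\alpha .
\]
The time averages of $f_t$ have bounded entropy, so they have a weak limit point in
$L^1$. This is a steady state of entropy at most $C\delta/\alpha$. For temperatures
in a compact subset of $(0,\infty)$ and $\alpha$ bounded below, its entropy per
particle is bounded uniformly in the size of the system. We do not claim a uniform
rate of convergence to it.
\end{rem}

\begin{rem}
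We return to the question at the end of \cite{Her06}. Within the class \eqref{Q},
the only coercivity asked of the collision operator is Lemma~\ref{Hthm}, which pays
for resampling the colliding velocities at finitely many instants. The geometry
enters only through Lemma~\ref{control}, which turns the commutator relations
\eqref{bracket} into exact controllability by those velocities. The relaxation
equation, the Fokker--Planck equation and oscillator chains satisfying (H2) and (H3)
share these two properties, and neither property involves any smoothing.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
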